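\documentclass[12pt]{iopart}
\begin{document}

\jl{6}

\title{The rotating incompressible perfect fluid space-times of Petrov type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigidly rotating incompressible perfect fluids of Petrov type D are
classified, with no assumption of axial symmetry, alignment or slow
rotation. All of them admit a four-parameter isometry group. Types III, N
and O do not occur, and type II is excluded for axisymmetric circular flow
with $\mu+p>0$. It follows that a rigidly rotating axisymmetric star or
ring of uniform density is algebraically general at any angular velocity.
\end{abstract}

A rigidly rotating fluid of uniform density is the simplest relativistic
model of a spinning star. Perj\'es, Fodor, Gergely and Marklund \cite{PFGM}
discussed an exact solution with such a source. It is of Petrov type D, and
it has a singular center, closed time-like curves and a NUT-like axis. One
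may ask whether a less symmetric solution of the same type could serve as a
star. In this Letter we answer the question by showing that every type D
solution has the metric
\begin{equation}\label{lrs}
ds^2=V^2(dt+2N\vartheta)^2-dr^2-S^2h_K\ .
\end{equation}
Here $h_K$ is a two-metric of constant curvature $K=0,\pm1$, its area form
is $d\vartheta$, and $N\ne0$ is a constant. We set Einstein's constant to
one. The four-velocity is $u=V^{-1}\partial/\partial t$, the density is
$\mu$, and the pressure is $p=C/V-\mu$ with a constant $C\neq0$. The
functions $V(r)$ and $S(r)$ satisfy
\begin{eqnarray}
2SS''+S'^2=K-\mu S^2+3N^2V^2/S^2\ ,\label{o1}\\
(S^2V')'=S^2(3C/2-\mu V)-2N^2V^3/S^2\ ,\label{o2}\\
S'^2+2SS'V'/V=K+S^2(C/V-\mu)+N^2V^2/S^2\ .\label{o3}
\end{eqnarray}
The last equation is a constraint which the first two preserve.

\medskip
\noindent{\bf Theorem.} {\it Let a perfect fluid have constant density
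$\mu$ and $\mu+p\ne0$. Let its four-velocity be parallel to a Killing
vector, and let its vorticity be nowhere zero.

(i) The Petrov type is not III, N or O on any open set.

(ii) On an open set of type D the metric is locally given by
(\ref{lrs})--(\ref{o3}).

(iii) If the flow is axisymmetric and circular and $\mu+p>0$, the type is
not II on any open set.}
\medskip

The metrics (\ref{lrs}) are known. They are the incompressible members of
the locally rotationally symmetric class I of Stewart and Ellis
\cite{SE,Marklund}, and they include Ferwagner's solution \cite{Ferwagner},
which is the one treated in \cite{PFGM}. Fluids of this class have been
matched to the NUT vacuum \cite{NUT}. What is new is that there are no
others.

The closest earlier result is due to Fodor and Perj\'es \cite{FP}. Expanding
an axisymmetric fluid ball to second order about the static state, they
excluded type II, and they excluded type D for an incompressible ball with
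an asymptotically flat exterior. Our theorem is local and exact, and it
needs neither a static limit nor an exterior. Senovilla \cite{Senovilla}
treated the axisymmetric type D fluids that are aligned, meaning that $u$
lies in the plane of the principal null directions. Van den Bergh and
Wylleman \cite{VW} treated aligned fluids with a divergence-free magnetic
curvature. Part (i) was known for type O \cite{ES} and for circular flow
\cite{FMP}.

For the proof we write the metric as $ds^2=V^2(dt+{\cal A})^2-h$, where $h$
is a positive definite metric on the space of flow lines. The derivative
$\nabla$ and the dot and cross products refer to $h$ and are extended
complex-linearly. All fields are smooth, and open sets are shrunk whenever
necessary. The acceleration is $a=\nabla\ln V$ and the vorticity is
$\omega=\frac12V\,{\rm curl}\,{\cal A}$, so that ${\rm div}(\omega/V)=0$.
With a local twist potential $\psi$, Einstein's equations read \cite{ES}
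\begin{eqnarray}
2V^2\omega=\nabla\psi\ ,\qquad
{\rm div}\,a+a^2+2\omega^2=(\mu+3p)/2\ ,\label{e1}\\
{\rm Ric}(h)=\nabla a+a\otimes a+2\omega\otimes\omega
 +[(\mu-p)/2-2\omega^2]h\ .\label{e2}
\end{eqnarray}
Euler's equation gives $m\equiv\mu+p=C/V$. Put $s=m/2-\mu/3-\omega^2$ and
define symmetric trace-free tensors $E$ and $H$ by
\begin{eqnarray}
\nabla_ia_j=E_{ij}-a_ia_j+\omega_i\omega_j+sh_{ij}\ ,\label{da}\\
\nabla_i\omega_j=H_{ij}-2a_i\omega_j+(a\cdot\omega)h_{ij}\ .\label{dw}
\end{eqnarray}
Up to sign conventions, these are the electric and magnetic parts of the
Weyl tensor \cite{MB}. The Petrov type is the algebraic type of $Q=E+iH$.
By (\ref{e2}), the Einstein tensor of $h$ is
\begin{equation}\label{G}
{\cal G}=E+3\omega\otimes\omega-(\mu/3)h\ ,
\end{equation}
and its curvature is $R(X,Y)Z={\cal G}(X\times Y)\times Z$. The Ricci
identities for (\ref{da}) and (\ref{dw}) are the real and imaginary parts of
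the Bianchi identity
\begin{eqnarray}
(\nabla_XQ+c_XQ)(Y,Z)-(\nabla_YQ+c_YQ)(X,Z)\nonumber\\
\qquad=(X\cdot Z)T_Y-(Y\cdot Z)T_X\ ,\label{bianchi}
\end{eqnarray}
where $c_X=c\cdot X$, $T_X=T\cdot X$ and
\begin{equation}
c=2a+i\omega\ ,\qquad f=a+2i\omega\ ,\qquad T=Qf+im\omega/2\ .
\end{equation}

On an open set of a fixed special type, $Q$ has a smooth complex null
eigenvector $\ell$. We write $Q\ell=-\Psi\ell$, so that the eigenvalues are
$-\Psi,-\Psi,2\Psi$. Types II and D are those with $\Psi\ne0$. In the manner
of Perj\'es \cite{triad}, complete $\ell$ to a triad $(\ell,k,n)$ whose only
nonzero products are $\ell\cdot k=n\cdot n=1$. The triad is called real if
$k=\bar\ell$ and $n$ is real. Contractions with $\ell,k,n$ carry the labels
$+,-,0$. Thus $Q_{++}=Q_{+0}=0$, $Q_{+-}=-\Psi$ and $Q_{00}=2\Psi$. We put
\begin{eqnarray}
\Phi=Q_{-0}\ ,\qquad \Theta=Q_{--}\ ,\qquad
\sigma=\ell\cdot\nabla_\ell n\ ,\qquad \rho=\ell\cdot\nabla_kn\ ,\nonumber\\
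\kappa=\ell\cdot\nabla_nn\ ,\qquad \rho'=k\cdot\nabla_\ell n\ ,\qquad
\kappa'=k\cdot\nabla_nn\ .
\end{eqnarray}
Let $\partial_+,\partial_-,\partial_0$ be the derivatives along the triad,
made covariant under the rescaling of $\ell$ as in \cite{GHP}. For example,
$\partial_0W_+=(\nabla_nW)\cdot\ell-\kappa W_0$ for any vector $W$. Taking
$(X,Y,Z)$ in (\ref{bianchi}) to be $(\ell,n,\ell)$, $(\ell,k,\ell)$,
$(\ell,n,n)$, $(n,k,\ell)$, $(\ell,k,n)$, $(k,\ell,k)$ and $(k,n,n)$, we get
\begin{eqnarray}
\Psi\sigma=0\ ,\label{b1}\\
\partial_+\Psi+c_+\Psi-\sigma\Phi=T_+\ ,\label{b2}\\
\Psi\kappa=T_+\ ,\label{b3}\\
\partial_0\Psi+(c_0+3\rho)\Psi-\kappa\Phi=T_0\ ,\label{b4}\\
\partial_+\Phi+c_+\Phi+3(\rho'-\rho)\Psi-\sigma\Theta=0\ ,\label{b5}\\
\partial_-\Psi+c_-\Psi+\partial_+\Theta+c_+\Theta+(2\rho'-\rho)\Phi=T_-\ ,
 \label{b6}\\
2\partial_-\Psi+(2c_--3\kappa')\Psi-\partial_0\Phi-(c_0+2\rho)\Phi
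 +\kappa\Theta=-T_-\ .\label{b7}
\end{eqnarray}
Equation (\ref{b2}) has been used to simplify (\ref{b3}). The sources are
\begin{eqnarray}
T_+=-\Psi f_++im\omega_+/2\ ,\qquad
T_0=2\Psi f_0+\Phi f_++im\omega_0/2\ ,\nonumber\\
T_-=-\Psi f_-+\Phi f_0+\Theta f_++im\omega_-/2\ .
\end{eqnarray}

Suppose first that $\Psi=0$. Then (\ref{b3}) gives $\omega_+=0$, so in a
real triad $\omega=\omega_0n$ with $\omega_0\ne0$. Equation (\ref{b4})
requires $\Phi\ne0$, and (\ref{b2}) then gives $\sigma=0$. By (\ref{dw}),
$0=\partial_+\omega_+=H_{++}=i\bar\Theta/2$. Since $n$ is parallel to
$\nabla\psi$, the coefficient $\rho=\rho'$ is real. But (\ref{b6}) now reads
$\rho=a_0+2i\omega_0$, a contradiction. This proves (i). From here on
$\Psi\ne0$, and hence $\sigma=0$.

Suppose next that $\omega_+$ vanishes identically, and again take a real
triad. As before, $\Theta=0$ and $\rho=\rho'$ is real. Equation (\ref{b3})
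gives $\kappa=-a_+$. From $0=\partial_0\omega_+=i\bar\Phi/2-\kappa\omega_0$
and from (\ref{da}) we find
\begin{equation}
\Phi=-2i\omega_0a_-\ ,\qquad \partial_0a_-=\Phi/2=-i\omega_0a_-\ .
\end{equation}
Elimination of $\partial_-\Psi$ between (\ref{b6}) and (\ref{b7}) yields
$\partial_0\Phi=(a_0-4\rho+5i\omega_0)\Phi$. At a point with $a_-\neq0$
these relations would give
$\partial_0\omega_0/\omega_0=a_0-4\rho+6i\omega_0$, whose left side is real.
Therefore $a_-=\kappa=\Phi=0$, and the type is D.

The field $n$ is now geodesic, shear-free and hypersurface-orthogonal. Write
$n=\nabla r$. Then $V$, $\psi$ and $\omega_0$ depend on $r$ alone. So does
$\rho$, because ${\rm div}\,\omega=a\cdot\omega$ reads
$\omega_0'+2\rho\omega_0=a_0\omega_0$. Hence $h=dr^2+S(r)^2h_K$ for a fixed
two-metric $h_K$, with $\rho=S'/S$ and $\omega_0=NV/S^2$. The trace of
(\ref{G}) shows that $h_K$ has constant curvature, and the definition of
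$\omega$ gives $d{\cal A}=2N\,d\vartheta$. We have arrived at (\ref{lrs}),
and (\ref{e1}), (\ref{e2}) reduce to (\ref{o1})--(\ref{o3}).

To prove (ii) and (iii), it remains to exclude an open set on which
$w\equiv\omega_+\neq0$. On such a set we introduce
\begin{equation}
\delta=\frac{\partial_+}{iw}\ ,\qquad x=\frac{\kappa}{iw}\ ,\qquad
z=1+\frac{a_+}{iw}\ ,\qquad y=\frac{m}{2\Psi}\neq0\ .
\end{equation}
Note that $\delta\ln V=z-1$ and $\delta\psi=-2iV^2$. Equations (\ref{b3})
and (\ref{b2}) become
\begin{equation}\label{y}
y=1+x+z\ ,\qquad \delta\Psi=(1+x-2z)\Psi\ ,
\end{equation}
whence $\delta y=(z-x)y$. Put $E_{++}=-qw^2$, so that $H_{++}=-iqw^2$. The
$++$ components of (\ref{dw}) and (\ref{da}), and the Ricci identity
$\partial_+\kappa=\kappa^2+{\cal G}_{++}$, give in turn
\begin{eqnarray}
\delta w=(2-2z-q)w\ ,\qquad \delta z=z(q+z-2)\ ,\nonumber\\
\delta x=(1+x)q+x^2+2xz-2x-3\ .
\end{eqnarray}
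The last two equations add up to $\delta y=(q+x+z-3)y$. Comparing the two
expressions for $\delta y$, we obtain $q=3-2x$, that is,
\begin{equation}\label{qbar}
\bar Q(\ell,\ell)=2w^2(2x-3)\ .
\end{equation}
Thus $x$ and $z$ obey the closed Lotka--Volterra system
\begin{equation}\label{LV}
\delta x=x(2z-x-1)\ ,\qquad \delta z=z(z-2x+1)\ .
\end{equation}
Its equilibria are $(0,0)$, $(1,1)$, $(0,-1)$ and $(-1,0)$, and $xz/y^3$ is
a first integral.

We show that $a$ cannot be parallel to $\omega$ on an open set with
$w\neq0$. If $a=\lambda\omega$, then $V$ and $\lambda$ are functions of
$\psi$, and $\delta$ maps real functions of $\psi$ to imaginary ones. Since
$z=1-i\lambda$, the function $\nu=\delta z$ is real and $\delta\nu$ is
imaginary. By (\ref{LV}), $2x=z+1-\nu/z$ and
\begin{equation}
\delta\nu=\frac{3\nu^2}{2z}+2\nu(z-1)-\frac32z(z^2-1)\ .
\end{equation}
The real part of the right side is $\frac32(\nu^2/|z|^2+3\lambda^2)$.
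Therefore $\lambda=0$ and $a=0$. Now (\ref{da}) shows that $\omega^2$ is
constant and that $E=\omega^2h/3-\omega\otimes\omega$, and (\ref{dw}) gives
$H\omega=0$. So $\omega$ is an eigenvector of $Q$ with eigenvalue
$-2\omega^2/3$. This eigenvalue is simple, because the other two have real
part $\omega^2/3$. But $\ell\cdot\omega\ne0$ forces it to equal the double
eigenvalue $-\Psi$, a contradiction.

We may therefore assume $a\times\omega\ne0$. Let $e$ be a real unit vector
along $a\times\omega$. We claim that $e$ is an eigenvector of $Q$ in both
cases (ii) and (iii). For circular flow, $\varphi\to-\varphi$ preserves $h$,
$V$ and $\psi$, and hence $Q$. Thus $\partial/\partial\varphi$ is an
eigenvector, and it is parallel to $e$.

For type D, choose the (generally complex) triad in which
$Q=\Psi(3n\otimes n-h)$. Then $\Phi=\Theta=0$, and our equations hold also
with $\ell$ and $k$ interchanged. Equation (\ref{b5}) gives $\rho=\rho'$,
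that is, $n\cdot{\rm curl}\,n=0$. By (\ref{b2}) and its partner,
\begin{equation}\label{grad}
\nabla\ln\Psi=-3a-3i\omega+iy\omega\pmod n\ .
\end{equation}
We have ${\rm curl}\,\omega=-2a\times\omega$, and so
${\rm curl}(y\omega)=-y(3a+\nabla\ln\Psi)\times\omega$. The latter vector is
orthogonal to $n$ by (\ref{grad}). The $n$ component of the curl of
(\ref{grad}) therefore reduces to $6i\,n\cdot(a\times\omega)=0$. Hence
$Qe=-\Psi e$, as claimed.

Being real, $e$ is an eigenvector of $E$ and $H$ separately. Differentiating
$a\cdot e=\omega\cdot e=0$ with the help of (\ref{da}) and (\ref{dw}), we get
\begin{eqnarray}
\nabla_Xe=-(X\cdot e)\,b\ ,\nonumber\\
a\cdot b=E(e,e)+s\ ,\qquad \omega\cdot b=H(e,e)+a\cdot\omega\ .\label{b}
\end{eqnarray}
The last two equations define the real vector $b$ orthogonal to $e$.

Consider type II with $m>0$. A non-null eigenvector must have the eigenvalue
$2\Psi$ and be orthogonal to $\ell$. So we can take a real triad with $n=e$.
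Then $\Phi=\rho=a_0=\omega_0=0$ and $b_+=-\kappa$. The last equation of
(\ref{b}) becomes ${\rm Im}\,\Psi=|w|^2\,{\rm Im}\,y$. Since $\Psi=m/(2y)$
and $m>0$, both $y$ and $\Psi$ are real. Thus $\partial_-\Psi$ is the
conjugate of $\partial_+\Psi$. Inserting (\ref{y}) and
$\Theta=2\bar w^2(2\bar x-3)$ in (\ref{b7}), we find
\begin{equation}
\Psi=|w|^2(3-2\bar x)\ .
\end{equation}
Hence $x$ and $z$ are real, $a\cdot\omega=0$, and (\ref{b}) gives
$s=-2|w|^2x(z-1)-2\Psi$. Equations (\ref{da}) and (\ref{dw}) yield
$\partial_-a_+=s-\Psi-|a_+|^2+|w|^2$ and $\partial_-w=-2a_-w$, so that
\begin{equation}
\bar\delta z=(z-1)^2+1-2x(z-1)-3(3-2x)\ .
\end{equation}
As $z$ is real, this must agree with $\delta z$ in (\ref{LV}), which gives
$3z=8x-7$. Applying $\delta$ to this relation, we get $44x^2-45x-14=0$. So
$(x,z)$ is locally constant and must be an equilibrium of (\ref{LV}). None
of the four equilibria lies on the line $3z=8x-7$. This proves (iii).

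We turn to type D, with $Q=\Psi(3n\otimes n-h)$. Put $v=e\times n$. The null
eigenvectors are $v\pm ie$, and we may take $\ell=v+ie$. Then
$w=\omega\cdot v$, $a_+=a\cdot v$ and $\kappa=v\cdot\nabla_nn$. Both null
eigenvectors lead to the same $x$ and $z$, and (\ref{LV}) holds for both.
Hence $x$ and $z$ are constant along $e$, as are $V$, $\psi$ and $\Psi$. On
these functions and their conjugates we may put
\begin{equation}
\delta=v/(iw)\ ,\qquad \bar\delta=-\bar v/(i\bar w)\ .
\end{equation}

The vanishing of $\sigma$ for both eigenvectors gives
$v\cdot\nabla_vn=e\cdot\nabla_en=b\cdot n$. For $X$ orthogonal to $e$,
equation (\ref{b}) then implies
\begin{equation}
\nabla_Xn=\varpi v\ ,\quad \nabla_Xv=-\varpi n\ ,\quad
\varpi=(b\cdot n)(X\cdot v)+\kappa\,X\cdot n\ .
\end{equation}
Let $\gamma=v\cdot\bar v$ and $B=\gamma(b\cdot v+\kappa)$. Expanding in the
basis $(n,v)$, we have for every $W$ orthogonal to $e$
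\begin{equation}\label{W}
W\cdot\nabla_{\bar v}v=-\gamma\,W\cdot b+B\,W\cdot v-\kappa\,W\cdot\bar v\ .
\end{equation}
We use this with $W=a$, $\omega$ and $\bar n$. Since
$E(\bar v,v)=\gamma E(e,e)$, $H(\bar v,v)=\gamma H(e,e)$ and
$\nabla_{\bar v}\bar n=(b\cdot\bar n)\bar v$, the first term of (\ref{W})
cancels in each case, by (\ref{da}), (\ref{dw}) and (\ref{b}). What remains is
\begin{eqnarray}
\nabla_{\bar v}\,a_+=|w|^2-|a_+|^2-\kappa\,a\cdot\bar v+Ba_+\ ,\nonumber\\
\nabla_{\bar v}\,w=-2w\,a\cdot\bar v-\kappa\bar w+Bw\ ,\qquad
\nabla_{\bar v}(\bar n\cdot v)=B\,\bar n\cdot v\ .\label{vbar}
\end{eqnarray}
The first two equations determine $\bar\delta z$. To find $\bar\delta x$,
differentiate (\ref{qbar}), which now reads
$3\bar\Psi(\bar n\cdot v)^2=2w^2(2x-3)$, and use the conjugate of (\ref{y}).
The quantity $B$ drops out of both results:
\begin{eqnarray}
\bar\delta z=z\bar z-(1+x)(z+\bar z-2)\ ,\nonumber\\
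\bar\delta x=(x-3/2)(\bar x+2\bar z-2x-3)\ .\label{LVbar}
\end{eqnarray}

Four special values can be discarded, since none can hold on an open set.
If $z\equiv0$, then $\bar\delta z=2y\ne0$. If $x\equiv0$, then
$\bar\delta x=0$ gives $z=3/2$, and $\delta z\ne0$. If $x\equiv3/2$, then
$\delta x=0$ gives $z=5/4$, and again $\delta z\neq0$. If $x\equiv z\equiv1$,
then $\bar\delta x=1$. We may thus assume that $xz\ne0$, $x\ne3/2$ and
$(x,z)\neq(1,1)$.

In particular $\bar n\cdot v\ne0$, so $v$, $\bar v$ and $e$ are independent.
Also $z+\bar z-2=-i(a\times\omega)\cdot(v\times\bar v)/|w|^2\neq0$. Modulo
$e$, the commutator has the form $[\delta,\bar\delta]=A\delta-\bar A\bar\delta$.
Acting with it on $\psi$ and $\ln V$, we get
\begin{eqnarray}
A+\bar A=-2(z+\bar z-2)\ ,\nonumber\\
A(z-1)-\bar A(\bar z-1)=(x-\bar x)(z+\bar z-2)\ ,
\end{eqnarray}
with the unique solution $A=2-2\bar z+x-\bar x$.

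We now treat $\xi=\bar x$ and $\eta=\bar z$ as independent complex
variables. Then $\delta$ is represented by the polynomial vector field $D$
on ${\bf C}^4$ given by (\ref{LV}) and
\begin{equation}\label{D}
D\xi=(\xi-3/2)(x+2z-2\xi-3)\ ,\quad D\eta=z\eta-(1+\xi)(z+\eta-2)\ .
\end{equation}
The field $\bar D$ is obtained by interchanging $(x,z)$ with $(\xi,\eta)$.
The commutator acting on $x$ shows that the polynomial
\begin{equation}
I=D\bar Dx-\bar DDx-(2-2\eta+x-\xi)Dx+(2-2z+\xi-x)\bar Dx
\end{equation}
vanishes on the space-time, and so does $DI$. Both are of degree at most one
in $\eta$. Therefore the polynomial
\begin{equation}
F(x,z,\xi)=(\partial_\eta I)\,DI-I\,\partial_\eta(DI)
\end{equation}
is free of $\eta$, and it vanishes on the space-time together with all the
$D^jF$.

We need $F$ only at the equilibrium $(x,z)=(0,-1)$. There $Dx=Dz=0$ and
$\bar DDx=-3\bar Dx$, and we find
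\begin{eqnarray}
D\xi=-2(\xi-3/2)(\xi+5/2)\ ,\qquad D\eta=3+3\xi-(2+\xi)\eta\ ,\nonumber\\
2I/3=-D\xi-2D\eta+(7+\xi)(3-\xi-2\eta)\nonumber\\
\qquad=\xi^2-8\xi+15/2-10\eta\ .
\end{eqnarray}
At $\xi=3/2$ and $\xi=-5/2$ we have $DI=-15D\eta$. The equation $I=0$ gives
$\eta=-9/40$ and $\eta=27/8$, respectively, whereas $D\eta=0$ gives
$\eta=15/7$ and $\eta=9$. Consequently
\begin{equation}\label{F}
F(0,-1,3/2)\ne0\ ,\qquad F(0,-1,-5/2)\ne0\ .
\end{equation}

Fix a point of the space-time. Take the holomorphic integral curve
$(x,z,\xi)(\tau)$ of $D$ that starts from the values at this point. Since
all the $D^jF$ vanish initially, $F$ vanishes on this curve and on all its
analytic continuations. The pair $(x,z)$ moves on the cubic
\begin{equation}
xz=J(1+x+z)^3\ ,
\end{equation}
with a constant $J\ne0$, and it does not start at an equilibrium.

This cubic is irreducible. Indeed, its projective closure meets the line
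$1+x+z=0$ in three smooth points, where the tangents are $x=0$, $z=0$ and
the line at infinity. A linear component would have to be one of these
tangents, and none of them lies on the cubic. Singular points of an
invariant curve are equilibria. So the affine cubic with the equilibria
removed is a connected Riemann surface, on which $\tau$ is a local
coordinate, and $(x,z)$ can be continued along any path in it.

The equilibrium $(0,-1)$ lies on the cubic. It is attracting for real
$\tau\to+\infty$, with eigenvalues $-3$ and $-1$. We continue $(x,z)$ into
its basin of attraction and then let $\tau$ tend to infinity in the positive
real direction. By (\ref{D}), the function $\zeta=1/(2\xi-3)$ satisfies the
linear equation
\begin{equation}
d\zeta/d\tau=1+(6-x-2z)\zeta\ .
\end{equation}
Hence $\xi$ continues meromorphically along the whole path, and $F=0$
persists. The coefficient $6-x-2z$ tends to $8$. One solution $\zeta$
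therefore tends to $-1/8$, and every other solution tends to infinity. Thus
$\xi$ tends to $-5/2$ or to $3/2$, and in either case $F=0$ contradicts
(\ref{F}). This completes the proof of the theorem.

Conversely, every solution of (\ref{o1})--(\ref{o3}) with $NC\ne0$ satisfies
the hypotheses. It is locally rotationally symmetric, so by (i) it is of
type D on a dense open set.

The theorem restricts all bounded bodies, whatever their exterior. Consider
a connected, rigidly rotating incompressible fluid with
$\omega\not\equiv0$. Suppose that its space of flow lines contains a ball or
a solid torus bounded by a constant-pressure surface on which
$\nabla p\neq0$. {\it Then the Petrov type is I or II on a dense open set.
If the flow is axisymmetric and circular and $\mu+p>0$, it is I on a dense
open set.}

To see this, use harmonic coordinates for the metric $V^2h$. In them
(\ref{e1}), (\ref{e2}) and ${\rm div}(V^{-3}\nabla\psi)=0$ form an analytic
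elliptic system, so the solution is analytic by Morrey's theorem
\cite{Morrey}, as in the vacuum case \cite{MzH}. In particular $\omega\ne0$
on a dense open set. If the statement failed, the theorem would give
$a\times\omega=0$ on an open set, and hence everywhere. The closed form
$V^2\omega$ would then be normal to the bounding surface. Every loop in the
ball or solid torus can be deformed into that surface, so $\psi$ would be
single-valued, and constant on the boundary. By the maximum principle it
would be constant inside, which is a contradiction.

We also obtain an invariant characterization of the solution of \cite{PFGM}.
{\it Apart from the G\"odel universe, it is the only rigidly rotating
incompressible fluid of type D with $\mu+p\ne0$ and constant
$|\omega|\neq0$.} By (ii) it suffices to examine (\ref{lrs}), where this
case was integrated by Marklund \cite{Marklund}. Rescaling $t$, we may put
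$V=S^2$. If $S$ is constant, then $\mu=p=N^2$ and $K=-1$, which is G\"odel's
solution. Otherwise (\ref{o3}) reads $5S'^2=K+C+(N^2-\mu)S^2$, and
(\ref{o1}) forces $C=4K$ and $\mu=6N^2$. Then $S'^2=K-N^2S^2$, so $K=1$ and
$S=R\sin\chi$, with $R=1/|N|$ and $r=R\chi$. After a change of the time
coordinate this is the metric of \cite{PFGM}.

Stationarity can be replaced in the theorem by the vanishing of the shear.
For constant $\mu$ and $m\ne0$, energy conservation makes the expansion
vanish, so $h$ is still defined on the space of flow lines. Its scalar
curvature is $2\mu-6\omega^2$, and hence $|\omega|$ is constant along the
flow. The two-form $d(mu)$ is carried by the flow, so $m|\omega|$ is
constant along it too. Thus $m$ is constant along the flow, and Euler's
equation makes $u/m$ a Killing vector.

One algebraically special case with $\mu+p>0$ is not decided here: type II
without the circular symmetry. The proof excludes it wherever
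$a\times\omega$ vanishes identically or is an eigenvector of $Q$.

No assumption was made on the sign of $\mu$. A cosmological term shifts
$\mu$ and $p$ by opposite constants and leaves $\mu+p$ unchanged, so all the
results hold in its presence, with $\mu$ and $p$ read as the effective
density and pressure.

\end{document}
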